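\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newenvironment{numitem}{\refstepcounter{equation}\begin{enumerate}%
\item[(\theequation)]}{\end{enumerate}}

\def\Rset{{\mathbb R}}
\def\Ascr{{\cal A}}
\def\Dscr{{\cal D}}
\def\Hscr{{\cal H}}
\def\eps{\varepsilon}
\def\dist{{\rm dist}}
\def\val{{\rm val}}

\begin{document}

\title{Exact flow sparsifiers of a planar graph with demands within and between holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a capacitated planar graph with $k$ terminals can be replaced by a network, of size depending only on $k$, that routes exactly the same demands. The answer is negative, already for six terminals on two faces of a graph of treewidth three. None of these three numbers can be lowered. In our examples every equivalent network, planar or not, keeps about a sixth of the number of edges, and accuracy $1+\eps$ requires nearly $\eps^{-1/3}$ edges. On the other hand, $O(k^4)$ edges always suffice when every demand joins two terminals of a common face.
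\end{abstract}

\section{Introduction}\label{sec:intr}

A large network with few terminals can often be replaced by a small one that behaves in the same way at the terminals. For minimum cuts this is always possible~\cite{HKNR}, and for a planar graph the small network can be taken to be a minor of it~\cite{KR}. Leighton and Moitra~\cite{LM} introduced the corresponding notion for multi(commodity)flows. It is more delicate, because the solvability of a multiflow problem depends on metrics other than cuts.

A \emph{network} $N=(G,c,T)$ consists of an undirected graph $G=(V,E)$, \emph{capacities} $c:E\to\Rset_{\ge0}$, and a set $T\subseteq V$ of $k$ \emph{terminals}. We use the following terminology.

(a) A \emph{multiflow} assigns nonnegative weights to simple paths that join distinct terminals. The \emph{load} of an edge is the total weight of the paths containing it. The multiflow is \emph{admissible} if no load exceeds the capacity.

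(b) A \emph{demand} is a nonnegative function $q$ on the unordered pairs $st$ of distinct terminals. A multiflow \emph{realizes} $q$ if its $s$--$t$ paths have total weight $q(st)$, for all $st$. A demand is \emph{feasible} if it is realized by an admissible multiflow. The feasible demands form a polytope $\Dscr(N)$.

(c) A network $N'$ with the same terminals is a \emph{flow sparsifier} of $N$ of \emph{quality} $\kappa\ge1$ if
\begin{equation}\label{eq:spars}
\Dscr(N)\subseteq\Dscr(N')\subseteq\kappa\,\Dscr(N).
\end{equation}
It is \emph{exact} if $\kappa=1$. No relation between the two graphs is required.

(d) When $G$ is embedded in the plane, a pair of terminals is \emph{cofacial} if both lie on the boundary of one face. A demand is \emph{cofacial} if it vanishes on all other pairs.

\medskip
Exact flow sparsifiers of size bounded in terms of $k$ are known in the following cases.

\begin{numitem}\label{eq:five}
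If $k\le5$, then $O(1)$ vertices suffice~\cite{CT}.
\end{numitem}
\begin{numitem}\label{eq:sp}
If $G$ is series-parallel (has treewidth at most 2), then $O(k)$ vertices suffice~\cite{AGK}.
\end{numitem}
\begin{numitem}\label{eq:oneface}
If $G$ is planar and all terminals lie on one face, then $O(k^2)$ vertices suffice~\cite{GHP}.
\end{numitem}

For general graphs, Krauthgamer and Mosenzon~\cite{KM} proved that no such bound exists when $k=6$. Chen and Tan~\cite{CT} showed that, for sparsifiers obtained by contractions, none exists even for some constant quality above 1. In planar graphs, cuts determine multiflows up to a constant factor, by the recent proof of the planar embedding conjecture~\cite{OAI}, but this says nothing about quality 1. To our knowledge, the existence of exact flow sparsifiers of bounded size for planar graphs has remained open, even when the terminals lie on two faces.

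The purpose of this paper is to settle this question.

\begin{theorem}\label{tm:exact}
For every $m\ge1$ there is a planar network with $6m+2$ edges, rational capacities, pathwidth at most 3, and six terminals lying on two faces, such that each of its exact flow sparsifiers has more than $m$ edges.
\end{theorem}

By \eqref{eq:five}--\eqref{eq:oneface}, the number of terminals, the width and the number of faces are all smallest possible. Since parallel edges can be merged, the sparsifier has $\Omega(\sqrt m)$ vertices, and $\Omega(m)$ vertices if it is planar. The obstruction persists under approximation.

\begin{theorem}\label{tm:approx}
For all $k\ge6$ and $0<\eps\le1/100$ there is a planar network with at most $k$ terminals such that each of its flow sparsifiers of quality $1+\eps$ has
$\Omega\bigl(k\,\eps^{-1/3}/\log(k/\eps)\bigr)$ edges.
\end{theorem}

We know of no earlier lower bound polynomial in $1/\eps$ for unrestricted sparsifiers with a fixed number of terminals, even in general graphs. The examples in both theorems use demands between different faces. Our third result shows that this is necessary. It extends the existence statement in~\eqref{eq:oneface} to any number of faces.

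\begin{theorem}\label{tm:cofacial}
For every plane network $N$ with $k$ terminals there is a planar network with the same terminals and $O(k^4)$ edges in which a demand that is cofacial in $N$ is feasible if and only if it is feasible in $N$.
\end{theorem}

We do not claim that the exponents $1/3$ and $4$ are optimal.

Our starting point is Karzanov's algorithm for packing cuts and (2,3)-metrics in a planar graph with three distinguished faces, or \emph{holes}~\cite{Kar}. It rests on two ideas. Shortest paths attached to different holes can exchange pieces, which confines each hole to a region of its own. The lengths can then be reduced by cuts, one region at a time, using a solved problem with fewer holes. For Theorem~\ref{tm:cofacial} we carry out both steps in the dual graph, for any number of holes. For paths between two holes the exchange is not available, and the extremal metrics can wind many times around a hole. Theorems~\ref{tm:exact} and~\ref{tm:approx} come from such metrics, which we describe by a family of saturated cuts and a remainder.

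Several other ingredients are borrowed. The dual graph with split holes appears in~\cite{BK}. Kumar used the laminar arrangement of the regions of different faces~\cite{Ku2}, and applied the one-hole theorem face by face on reserved capacities~\cite{Ku1}. The count of branchings of shortest paths is from~\cite{KNZ}. Dimension arguments were used for cut sparsifiers in~\cite{KR}, and lower bounds through the polytope $\Dscr(N)$ originate in~\cite{KM}.

Theorem~\ref{tm:cofacial} is proved in Sects.~\ref{sec:init}--\ref{sec:red}. Section~\ref{sec:helix} constructs the examples, and Sect.~\ref{sec:final} derives the lower bounds. These last two sections use only item 2) of Sect.~\ref{sec:init} and can be read first.

\section{Initial reductions}\label{sec:init}

We fix some notation and recall two standard facts.

\smallskip
1) For $X\subset V$, the \emph{cut} $\delta X$ is the set of edges with exactly one end in $X$. It is a \emph{bond} if $X$ and $V-X$ both induce connected subgraphs. For nonnegative edge lengths $\ell$, we write $\ell(P)$ for the length of a path $P$ and $\dist_\ell$ for the distance, which is $\infty$ between different components.

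\smallskip
2) For nonnegative weights $\mu$ on the pairs of terminals, put
$\val_N(\mu):=\max\{\mu\cdot q: q\in\Dscr(N)\}$. By linear programming duality,
\begin{equation}\label{eq:dual}
\val_N(\mu)=\min\{c\cdot\ell:\ \ell\ge0,\ \dist_\ell(st)\ge\mu(st)\mbox{ for all pairs }st\}.
\end{equation}
Likewise, $q$ is feasible if and only if $q\cdot\dist_\ell\le c\cdot\ell$ for all $\ell\ge0$ (see \cite[Ch.~70]{Sch}). If \eqref{eq:spars} holds, then $\val_N\le\val_{N'}\le\kappa\,\val_N$.

\smallskip
3) We use the theorem of Okamura and Seymour~\cite{OS} in its fractional form. The restriction to bonds is standard \cite[Ch.~70]{Sch}.
\begin{numitem}\label{eq:OS}
In a connected plane network, a demand supported on the pairs of one face is feasible if the capacity of each bond is at least the total demand it separates.
\end{numitem}

Until the end of Sect.~\ref{sec:red}, $N$ is as in Theorem~\ref{tm:cofacial}. We may assume that $G$ is connected, since components can be joined by edges of capacity 0 without splitting a face.

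Choose an inclusion-wise minimal set $\Hscr$ of faces, called \emph{holes}, such that every cofacial pair lies on some hole. Assign each cofacial pair to one hole containing it, and let $\Pi_H$ be the set of pairs assigned to $H$. Let $T_H$ be the set of terminals on $H$. Then $|T_H|\ge2$, and
\begin{equation}\label{eq:12k}
\sum(|T_H|: H\in\Hscr)\le12k.
\end{equation}
Indeed, by minimality the holes with two terminals carry distinct pairs. These pairs form a simple planar graph on $T$, so there are at most $3k$ of them. If the other $n$ holes have $e$ incidences with terminals, then $3n\le e\le2(n+k)$, because the incidence graph is planar and bipartite. Hence $e\le6k$.

Inside each hole $H$ draw a cycle through the terminals of $T_H$, in their order along the boundary (using one occurrence of each). Call it the \emph{rim} of $H$ and give its edges capacity 0. Let $G^+$ be the resulting plane graph. From now on, $H$ denotes the face of $G^+$ bounded by the rim. Each rim edge lies between a hole and a face that is not a hole.

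Form the dual graph of $G^+$, and replace the vertex of each hole $H$ by pendant vertices $z_e$, one for each edge $e$ of its rim. Denote this graph by $G^\circ$. We identify its edges with those of $G^+$ and regard the capacities $c$ as their lengths. Put
\[
Z_H:=\{z_e: e\mbox{ is on the rim of }H\},\qquad Z:=\bigcup(Z_H:H\in\Hscr).
\]
By~\eqref{eq:12k}, $|Z|\le12k$. All distances in Sects.~\ref{sec:cross} and~\ref{sec:red} are taken in $G^\circ$.

\section{Elimination of crossings between holes}\label{sec:cross}

In this section we describe a multiflow by weighted bipartitions of $Z$, and then separate the bipartitions that belong to different holes.

For $U\subset Z$, let $m_U(xy)$ be 1 if $U$ contains exactly one of $x,y\in Z$, and 0 otherwise.

\medskip
\noindent\textbf{Definitions.} Let $st\in\Pi_H$. The two $s$--$t$ paths in the rim of $H$ divide $Z_H$ into two nonempty parts. An \emph{$st$-split} is a bipartition $\{U,Z-U\}$ that divides $Z_H$ in this way and divides no $Z_{H'}$ with $H'\ne H$. We also call it a \emph{split of $H$}, and call $U$ and $Z-U$ its \emph{sides}. For nonnegative weights $\lambda$ on the splits, let $\rho_H$ be the sum of the metrics $\lambda(U)m_U$ over the splits of $H$. We say that $\lambda$ is a \emph{plan} for a cofacial demand $q$ if
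\begin{gather}
\mbox{the $st$-splits have total weight $q(st)$, for each cofacial pair $st$;}\label{eq:plan1}\\
\sum(\rho_H(xy):H\in\Hscr)\le\dist_c(xy)\quad\mbox{for all }x,y\in Z.\label{eq:plan2}
\end{gather}

The existence of a plan depends on the capacities only through the distances on $Z$. Our main step toward Theorem~\ref{tm:cofacial} is the following criterion.

\begin{prop}\label{pr:plan}
A cofacial demand is feasible if and only if it has a plan.
\end{prop}

Necessity follows from the next lemma, applied to shortest paths $Q$.

\begin{lemma}\label{lm:nec}
Let a multiflow, not necessarily admissible, realize a cofacial demand $q$. Then there are weights $\lambda$ satisfying \eqref{eq:plan1} such that, for all $x,y\in Z$ and every $x$--$y$ path $Q$ in $G^\circ$, the total load of the edges of $Q$ is at least $\sum_H\rho_H(xy)$.
\end{lemma}

\begin{proof}
Take an $s$--$t$ path $P$ of the multiflow, with $st\in\Pi_H$. Close it by an arc through the interior of $H$. This gives a simple closed curve, which avoids the interiors of all other faces. Place each $z_e$ inside its hole, close to the middle of $e$. The curve then divides the vertices of $G^\circ$ into two classes, and an edge of $G^\circ$ joins different classes exactly when it belongs to $P$. On $Z$ this bipartition is an $st$-split, to which we add the weight of $P$. If the split separates $x$ from $y$, then $Q$ contains an edge of $P$. Summing over $P$ gives the assertion.
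\end{proof}

Call a split \emph{positive} if its weight is nonzero. The following lemma plays the role of the elimination of lenses in~\cite{Kar}.

\begin{lemma}\label{lm:uncross}
If $q$ has a plan, then it has a plan with the following property:
\begin{numitem}\label{eq:disj}
for distinct holes $H,H'$ and positive splits of $H$ and of $H'$, the side $U$ of the first that avoids $Z_{H'}$ is disjoint from the side $U'$ of the second that avoids $Z_H$.
\end{numitem}
\end{lemma}

\begin{proof}
The plans for $q$ form a compact set. Choose one that minimizes the sum of the left-hand sides of \eqref{eq:plan2} over all $x,y\in Z$.

Suppose that $U\cap U'\ne\emptyset$. The set $U-U'$ agrees with $U$ on $Z_H$, avoids $Z_{H'}$, and divides no other $Z_{H''}$. Hence it defines a split for the same pair as $U$ does. The same holds for $U'-U$ and $U'$. We have
\[
m_{U-U'}+m_{U'-U}\le m_U+m_{U'},
\]
and the inequality is strict at $xy$ when $x\in U\cap U'$ and $y\notin U\cup U'$. Such a $y$ exists in $Z_H-U$. Move a small weight from $U$ to $U-U'$, and the same weight from $U'$ to $U'-U$. This preserves \eqref{eq:plan1} and \eqref{eq:plan2} and decreases the sum, a contradiction.
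\end{proof}

\section{Reduction by one hole}\label{sec:red}

Fix a plan satisfying \eqref{eq:disj}. We distribute the capacities among the holes, removing one hole at a time. First we find a hole that can be removed.

\begin{lemma}\label{lm:leaf}
Let $\Ascr$ be a set of at least two holes, each having a positive split. Then there are $H\in\Ascr$ and a nonempty proper subset $A\subset Z$ such that $\rho_H$ vanishes on the pairs in $Z-A$, and $\rho_{H'}$ vanishes on the pairs in $A$ for every $H'\in\Ascr-\{H\}$.
\end{lemma}

\begin{proof}
Consider distinct holes $H,H''\in\Ascr$ and a positive split of $H''$, and let $U$ be its side containing $Z_H$. Make these choices so that $|U|$ is minimum.

Take any positive split of $H$, and let $W$ be its side avoiding $Z_{H''}$. By \eqref{eq:disj}, $W\subseteq U$. The inclusion is strict, since $U$ meets $Z_{H''}$. By minimality, $W$ contains no $Z_{H'}$ with $H'\in\Ascr-\{H\}$. It therefore avoids all these sets.

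Let $A$ be the union of $Z_H$ and all such sets $W$. Then $A$ avoids $Z_{H''}$, and $\rho_H$ vanishes on $Z-A$. For a positive split of $H'\in\Ascr-\{H\}$, the side avoiding $Z_H$ is disjoint from each $W$, by \eqref{eq:disj}. So this side is disjoint from $A$, and $\rho_{H'}$ vanishes on $A$.
\end{proof}

The next lemma is our version of a good reduction in the sense of~\cite{Kar}: after a part of the lengths is subtracted, what is left still supports the remaining distances.

\begin{lemma}\label{lm:reduce}
Let $\emptyset\ne A\subsetneq Z$. Let $\rho$ and $\sigma$ be metrics on $Z$ (zero distances allowed) such that $\rho$ vanishes on $Z-A$ and $\sigma$ vanishes on $A$. Suppose that lengths $\ell\ge0$ on $G^\circ$ satisfy $\dist_\ell\ge\rho+\sigma$ on $Z$. Then $\ell=\ell_1+\ell_2$, where $\ell_1,\ell_2\ge0$, and $\dist_{\ell_1}\ge\rho$ and $\dist_{\ell_2}\ge\sigma$ on $Z$.
\end{lemma}

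\begin{proof}
For $x\in A$ and $y\in Z-A$, the number $r(x):=\rho(xy)$ does not depend on $y$, and $r'(y):=\sigma(xy)$ does not depend on $x$. By hypothesis, $\dist_\ell(xy)\ge r(x)+r'(y)$. For the vertices $v$ and edges $uv$ of $G^\circ$ define
\begin{gather*}
g(v):=\max\bigl\{0,\ \max_{x\in A}\,(r(x)-\dist_\ell(xv))\bigr\},\\
\ell_1(uv):=\min\{\ell(uv),\,g(u)+g(v)\},\qquad \ell_2:=\ell-\ell_1.
\end{gather*}

We first show that $\ell_1(Q)\ge\rho(xy)$ for a path $Q$ from $x\in A$ to $y\in Z$. This is clear if $\ell_1=\ell$ on $Q$. Otherwise consider the edges of $Q$ with $\ell_1<\ell$. Let the first of them begin at $u$, and let the last end at $v$. Each such edge has $\ell_1$-length equal to the sum of the values of $g$ at its ends. Hence
\[
\ell_1(Q)\ge\bigl(\ell(Q[x,u])+g(u)\bigr)+\bigl(g(v)+\ell(Q[v,y])\bigr).
\]
The first bracket is at least $r(x)$, which equals $\rho(xy)$ if $y\notin A$. If $y\in A$, the second bracket is at least $r(y)$, and $r(x)+r(y)\ge\rho(xy)$.

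Next let $R:=A\cup\{v:g(v)>0\}$. No $y\in Z-A$ belongs to $R$, since $\dist_\ell(xy)\ge r(x)$ for all $x\in A$. Moreover,
\begin{equation}\label{eq:R}
\dist_\ell(yv)\ge r'(y)+g(v)\quad\mbox{for $y\in Z-A$ and $v\in R$.}
\end{equation}
If $g(v)=0$, then $v\in A$ and this is immediate. Otherwise take $x\in A$ with $g(v)=r(x)-\dist_\ell(xv)$, and use $\dist_\ell(yv)\ge\dist_\ell(xy)-\dist_\ell(xv)$.

Let $Q$ be a path from $y\in Z-A$ to $y'\in Z$. If $Q$ avoids $R$, then $\ell_2(Q)=\ell(Q)\ge\sigma(yy')$. Otherwise let $v$ be its first vertex in $R$. By \eqref{eq:R},
\[
\ell_2(Q[y,v])\ge\ell(Q[y,v])-g(v)\ge r'(y).
\]
This equals $\sigma(yy')$ if $y'\in A$. If $y'\notin A$, then the part of $Q$ after its last vertex in $R$ likewise contributes at least $r'(y')$, and $r'(y)+r'(y')\ge\sigma(yy')$.

On the pairs not considered, the metric in question is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:plan}]
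It remains to prove sufficiency. Take a plan satisfying \eqref{eq:disj}, and let $\Ascr$ be the set of holes having a positive split. The other holes carry no demand.

While $|\Ascr|\ge2$, choose $H$ and $A$ by Lemma~\ref{lm:leaf}. Apply Lemma~\ref{lm:reduce} to the current lengths (initially $c$), with $\rho:=\rho_H$ and $\sigma:=\sum(\rho_{H'}:H'\in\Ascr-\{H\})$. Put $c_H:=\ell_1$, delete $H$ from $\Ascr$, and continue with the lengths $\ell_2$. The last hole receives the remaining lengths. We obtain functions $c_H\ge0$ such that
\[
\sum_Hc_H\le c,\qquad \dist_{c_H}\ge\rho_H\ \mbox{ on }Z.
\]

We assert that the demand on $\Pi_H$ is feasible in $(G^+,c_H)$. Take a bond that separates some pair of $\Pi_H$. It is a simple cycle of the dual of $G^+$ passing through $H$, so it contains exactly two edges $e,e'$ of the rim of $H$. By \eqref{eq:plan1}, the demand on $\Pi_H$ that it separates is $\rho_H(z_ez_{e'})$.

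In $G^\circ$ this cycle becomes a sequence of paths. The first begins at $z_e$ and the last ends at $z_{e'}$. The end of each path and the beginning of the next lie in one set $Z_{H'}$ with $H'\ne H$, on which $\rho_H$ vanishes. By the triangle inequality for $\rho_H$, the total $c_H$-length of these paths is at least $\rho_H(z_ez_{e'})$. So the assertion follows from \eqref{eq:OS}.

The sum of the resulting multiflows is admissible for $c$. It does not use the rims, whose capacity is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:cofacial}]
Choose a shortest path in $G^\circ$ for each pair of vertices of $Z$ lying in one component. By breaking ties with a small generic positive perturbation of the lengths, we may assume that any two chosen paths are disjoint or meet in a subpath. Let $K$ be their union, and let $F$ be the set of edges of $G$ not in $K$. Contract $F$ in $G$, delete the loops, and merge parallel edges, adding their capacities. Call the resulting planar network $N'$.

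Every demand feasible in $N$ is feasible in $N'$. Conversely, an admissible multiflow in $N'$ realizing a cofacial demand $q$ lifts to a multiflow in $G$ that respects the capacities outside $F$. The chosen paths avoid $F$. Applying Lemma~\ref{lm:nec} to them gives a plan for $q$, and so $q$ is feasible in $N$ by Proposition~\ref{pr:plan}.

Now we count the edges. Let $p=O(k^2)$ be the number of chosen paths. A vertex of a chosen path that has degree at least 3 in $K$ is an end of its intersection with another chosen path. Hence $K$ is a union of $O(p^2)$ segments whose inner vertices have degree 2 in $K$. Such an inner vertex is a face of $G^+$ with exactly two boundary edges outside $F$. (If a rim edge $e$ bounds this face, then $z_e$ lies in the same component as other vertices of $Z$, so $e$ belongs to $K$.) After $F$ is contracted, these two edges have the same ends. Thus each segment contributes at most one edge to $N'$, which has $O(k^4)$ edges.

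If the contraction identifies some terminals, reattach them to their common image by pendant edges whose capacity is the total capacity of $G$. This adds at most $k$ edges. It creates no new feasible demands and loses none that is feasible in $N$.
\end{proof}

\section{Helices}\label{sec:helix}

We turn to demands between two faces. Fix $m\ge1$ and numbers
\[
0\le\xi_1<\xi_2<\dots<\xi_m<1.
\]

\noindent\textbf{Definition.} The \emph{helix} $N(\xi)$ has vertices $v_i$ for $-2\le i\le3m+2$, and edges of two sorts.

(i) The edges $v_iv_{i+3}$, $-2\le i\le3m-1$, form three paths, called \emph{rails}. Rail $j$ ($j=0,1,2$, taken modulo 3) contains the vertices $v_i$ with $i\equiv j$. Each edge of rails 1 and 2 has capacity $m$. The edge $v_{3t-3}v_{3t}$ of rail 0 has capacity $m+1+\xi_t$, for $t=1,\dots,m$.

(ii) The edges $e_i:=v_{i-1}v_i$, $1\le i\le3m$, called \emph{rungs}, have capacity 1. The rungs $e_{3t-2},e_{3t-1},e_{3t}$ form the $t$-th \emph{turn}.

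The terminals are the first vertex $a_j$ and the last vertex $b_j$ of each rail $j$:
\[
a_0=v_0,\quad a_1=v_{-2},\quad a_2=v_{-1},\qquad b_j=v_{3m+j}\quad(j=0,1,2).
\]

The helix has $6m+2$ edges. The sets of four consecutive vertices form a path decomposition of width 3. To embed it, put $v_i$ at radius $i+3$ and angle $2\pi i/3$. Draw the rails along three rays, and the rungs along the spiral with radius $\theta+3$ and angle $2\pi\theta/3$, $0\le\theta\le3m$. The spiral meets the rays only at vertices. The $a_j$ lie on the face containing the origin, and the $b_j$ on the unbounded face.

For $1\le i\le3m$, let $X_i:=\{v_h:h<i\}$. This set contains all $a_j$ and no $b_j$. The cut $\delta X_i$ consists of $e_i$ and one edge of each rail. If $e_i$ is in the $t$-th turn, then the edge of rail 0 is $v_{3t-3}v_{3t}$, so that
\begin{equation}\label{eq:cutcap}
c(\delta X_i)=3m+2+\xi_t.
\end{equation}

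For $r=0,1,\dots,m$, define the weights
\[
\mu_r(a_jb_j):=3r,\qquad \mu_r(a_jb_{j+1}):=3r+2,\qquad \mu_r(a_jb_{j-1}):=3r+4,
\]
for $j=0,1,2$, and let $\mu_r$ be zero on the other pairs. These weights allow us to read every $\xi_t$ from the polytope of feasible demands.

\begin{prop}\label{pr:val}
$\val_{N(\xi)}(\mu_r)=9mr+12m+3(\xi_1+\dots+\xi_r)$ for $r=0,\dots,m$.
\end{prop}

\begin{proof}
\emph{Upper bound.} Let $\omega$ be 2 on the rungs $e_1,\dots,e_{3r}$, 4 on the other rungs, and 0 on the rails. Writing $\chi$ for an incidence vector, put
\[
\ell:=\chi^{\delta X_1}+\dots+\chi^{\delta X_{3r}}+\omega.
\]
We assert that $\dist_\ell\ge\mu_r$. A path $P$ from $a_j$ to $b_{j'}$ meets each of the $3r$ cuts, which suffices when $j'=j$. If $j'\ne j$, then $P$ contains a rung and $\ell(P)\ge3r+2$, which suffices when $j'=j+1$.

Let $j'=j-1$. If $P$ contains two rungs, or a rung $e_i$ with $i>3r$, then $\omega(P)\ge4$, as required. Otherwise $P$ contains just one rung $e_i$, and $i\le3r$. Since $P$ passes from rail $j$ to rail $j-1$, it traverses this rung from $v_i$ to $v_{i-1}$, and so re-enters $X_i$. Then $P$ has at least three edges in $\delta X_i$, and $\ell(P)\ge3r+2+2$.

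By \eqref{eq:dual} and \eqref{eq:cutcap}, the value is at most
\[
c\cdot\ell=3\sum_{t\le r}(3m+2+\xi_t)+6r+12(m-r)=9mr+12m+3\sum_{t\le r}\xi_t.
\]

\emph{Lower bound.} Let $\zeta:=\xi_r$ if $r\ge1$, and $\zeta:=0$ if $r=0$. Put
\[
\alpha_t:=\tfrac12\max\{0,\zeta-\xi_t\},\qquad\beta_t:=1-\alpha_t.
\]
Exactly two paths go from some $a_j$ up a rail, across the rung $e_i$, and up another rail to some $b_{j'}$. Let $P_i^+$ be the one that traverses $e_i$ from $v_{i-1}$ to $v_i$, and $P_i^-$ the other. Then $j'=j+1$ for $P_i^+$ and $j'=j-1$ for $P_i^-$. For $e_i$ in the $t$-th turn, give $P_i^+$ the weight $\alpha_t$ and $P_i^-$ the weight $\beta_t$. In addition, give rail 0 itself the weight $\zeta$.

We check that this multiflow is admissible. Each rung has load 1. The paths of the $t$-th turn leave any given rail with total weight $\alpha_t+\beta_t=1$, and enter it with total weight 1. On each of rails 1 and 2 they leave and enter at the same vertex. So they put load 1 on every edge of these rails, and the total load there is $m$.

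On rail 0, the paths of the $t$-th turn put load 1 on every edge except $v_{3t-3}v_{3t}$. This edge is used by $P^-_{3t-2}$ and $P^-_{3t}$, and by no other path of the turn. Its total load is therefore
\[
\zeta+(m-1)+2\beta_t=m+1+\zeta-2\alpha_t=m+1+\min\{\zeta,\xi_t\},
\]
which is within its capacity.

The multiflow has total weight $3m+\zeta$, so its $\mu_r$-value is
\[
3r(3m+\zeta)+6\sum_t\alpha_t+12\sum_t\beta_t=9mr+12m+3r\zeta-6\sum_t\alpha_t.
\]
Since $6\sum_t\alpha_t=3\sum_{t\le r}(\zeta-\xi_t)$, this equals the upper bound.
\end{proof}

\section{Final estimates and the proofs of Theorems~\ref{tm:exact} and~\ref{tm:approx}}\label{sec:final}

For a network $N$ with terminals $a_j,b_j$, let
\[
w(N):=(\val_N(\mu_0),\dots,\val_N(\mu_m))\in\Rset^{m+1}.
\]

\begin{proof}[Proof of Theorem~\ref{tm:exact}]
Fix a graph $G'$ that contains the six terminals and has at most $m$ edges. For each $r$, the constraints in \eqref{eq:dual} for $G'$ and $\mu_r$ define a polyhedron in the nonnegative orthant. It has finitely many vertices and does not depend on the capacities. So, for any capacities $c'$,
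\[
w(G',c',T)=(c'\cdot\ell_0,\dots,c'\cdot\ell_m),
\]
where $\ell_r$ is a vertex of the $r$-th polyhedron. For a fixed choice of these vertices, the right-hand side ranges in a linear subspace of dimension at most $m$. Apart from isolated vertices, there are finitely many graphs $G'$. Hence the vectors $w(N')$ of all networks $N'$ with at most $m$ edges lie in a finite union of proper linear subspaces of $\Rset^{m+1}$.

By Proposition~\ref{pr:val}, the map $\xi\mapsto w(N(\xi))$ extends to an affine bijection from $\Rset^m$ onto the hyperplane $\{w_0=12m\}$. This hyperplane spans $\Rset^{m+1}$, so it lies in none of the subspaces. Thus only the points $\xi$ of finitely many proper affine subspaces of $\Rset^m$ can give a vector $w(N')$ as above. Choose a rational $\xi$ with $0<\xi_1<\dots<\xi_m<1$ outside them. An exact sparsifier $N'$ of $N(\xi)$ has $w(N')=w(N(\xi))$, and so it has more than $m$ edges.
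\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:approx}]
Let $m:=\lfloor(100\eps)^{-1/3}\rfloor$ and $p:=\lfloor k/6\rfloor$. For $x\in\{0,1\}^m$, consider the helix with
\[
\xi_t:=(2t-2+x_t)/(2m).
\]
Let $N$ range over the $2^{pm}$ disjoint unions of $p$ such helices, on a common set of $6p$ terminals. By a \emph{test} we mean a weight function $\mu_r$ on the terminals of one of the $p$ helices, extended by zero. Proposition~\ref{pr:val} has two consequences. Every test satisfies $\val_N(\mu)\le24m^2$. Also, any two different networks $N$ differ by $3/(2m)$ on some test: take a helix where they differ, and the first index $r$ at which the vectors $x$ differ.

Suppose that every such $N$ has a sparsifier $N'$ of quality $1+\eps$ with at most $s$ edges. Then, for every test $\mu$,
\begin{equation}\label{eq:err1}
0\le\val_{N'}(\mu)-\val_N(\mu)\le24m^2\eps\le1/(4m).
\end{equation}

We now round the capacities of $N'$. An optimal multiflow for a test may be assumed to use only the pairs $a_jb_{j'}$ of one helix. By \eqref{eq:spars} and \eqref{eq:cutcap}, its total weight is at most $(1+\eps)(3m+3)\le7m$. So capacities above $7m$ can be lowered to $7m$ without changing the value of any test. Next round all capacities down to multiples of $\eta:=1/(14sm^2)$, and call the result $\tilde N$. An admissible multiflow in $N'$ of total weight at most $7m$ becomes admissible in $\tilde N$ after we discard weight at most $\eta$ for each edge. Since the entries of a test are at most $3m+4\le7m$,
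\begin{equation}\label{eq:err2}
0\le\val_{N'}(\mu)-\val_{\tilde N}(\mu)\le7m\cdot s\eta=1/(2m).
\end{equation}

By \eqref{eq:err1} and \eqref{eq:err2}, two networks $N$ with the same $\tilde N$ differ by at most $3/(4m)$ on every test, and hence coincide. Apart from isolated inner vertices, $\tilde N$ is specified by listing at most $s$ edges, each with two ends among $6p+2s$ vertices and one of $98sm^3+1$ capacities. Therefore
\[
2^{pm}\le\bigl((6p+2s)^2(98sm^3+1)\bigr)^s.
\]
It follows that $s=\Omega(pm/\log(2pm))=\Omega(k\,\eps^{-1/3}/\log(k/\eps))$.
\end{proof}

We end with a consequence for the packing problem of~\cite{Kar}. For a connected graph $K$, a \emph{$K$-metric} on $V$ is the pull-back of the distance in $K$ under a map $V\to V(K)$. The distances \emph{within} each of two holes can be realized by a packing of $K_2$-metrics (cuts). For three holes, $K_2$- and $K_{2,3}$-metrics suffice (see~\cite{Kar}). No result of this form holds once distances \emph{between} holes are included.

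\begin{corollary}\label{cor:pack}
There is no finite family of connected graphs $K$ with the following property. For every connected planar graph with edge lengths $\ell\ge0$ and six terminals on two faces, some nonnegative combination of $K$-metrics is at most $\ell$ on the edges and equals $\dist_\ell$ on all pairs of terminals.
\end{corollary}

\begin{proof}
Suppose that such a family exists. By item 2) of Sect.~\ref{sec:init}, $\Dscr(N(\xi))$ is then defined by $q\ge0$ and the inequalities $q\cdot d\le c\cdot d$, where $d$ ranges over the $K$-metrics. These metrics have a bounded number of restrictions to the six terminals. So the number of facets of $\Dscr(N(\xi))\subset\Rset^{15}$ is bounded independently of $m$, and hence so is the number of its vertices.

For a vertex $q$, the value $\mu_r\cdot q$ is an affine function of $r$. By Proposition~\ref{pr:val}, the sequence $\val_{N(\xi)}(\mu_r)$ is strictly convex in $r$. Thus each vertex is optimal for at most two values of $r$, and there are at least $(m+1)/2$ vertices. This is a contradiction for large $m$.
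\end{proof}

\end{document}
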